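# Distilling Hidden Quantum Criticality in Free and Interacting Quench Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quench along the critical line of the XY chain produces extensive entropy, yet the mutual information of two adjacent blocks of $L$ spins grows as $\ln L$. The evidence that this logarithm is entanglement has been a numerical upper bound, and its explanation has relied on free fermions. In this work, we remove both limitations. We prove that one copy of the stationary state can be converted into, and prepared from, $\frac1{12}\log_2L$ Bell pairs to leading order. The extraction depends only on the long-wavelength two-point function, so it also applies to non-Gaussian states. As a consequence, hidden criticality survives any weak, parity-preserving, finite-range interaction of strength $\lambda$ up to times of order $1/\lambda$. For interactions of any strength that vanish to order $m$ at the soft mode, the distillable entanglement is at least $\frac1{12}\ln[L/(\lambda t)^{1/m}]$ to leading order. For $m\ge2$, this includes blocks deep inside the light cone.

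---

Correlations and entanglement are different resources once a state is mixed. For two adjacent blocks of $L$ spins, the mutual information $I$ counts both. It is bounded in thermal states of local Hamiltonians [1], and it grows as $(c/3)\ln L$ in a critical ground state of central charge $c$ [2]. The logarithmic negativity $\mathcal E$ grows there as $(c/4)\ln L$ [3]. Both quantities only bound from above the number of Bell pairs that the blocks can extract.

Can a heated system keep the entanglement of a critical point? Paul, Titum and Maghrebi [4] studied a quench between two critical XY chains. The stationary state has volume-law entropy and exponentially decaying order-parameter correlations. Nevertheless, they found $I\sim\frac16\ln L$, and $\frac18\ln L$ for a numerically computed upper bound on $\mathcal E$ [5]. They traced this *hidden criticality* to a soft mode that stays cold, and asked whether it survives in interacting or chaotic chains. Related logarithms occur in current-carrying states [6]. Marić and Fagotti later obtained universal Rényi tripartite information after quenches from critical states [7]. These works treat free fermions and do not determine the distillable entanglement.

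In this work, we determine the entanglement of the stationary state by matching lower and upper bounds, and we extend the lower bound to interacting dynamics. We build on two earlier ideas. Kádár, Keyl and Schlingemann distilled fermionic Gaussian states by selecting modes locally, and applied their scheme numerically to a hopping chain [8]. Wang, Ren, Gopalakrishnan and Vasseur introduced chaotic chains with *nodal* interactions, and bounded quasiparticle lifetimes at infinite temperature to establish superdiffusion [9]. Here we construct a selection of modes that is optimal to leading order, and we prove a lifetime bound that holds in every state.

***Model.***—We consider the infinite chain

$$H(h,\gamma)=-\sum_j\Big[\frac{1+\gamma}2\sigma^x_j\sigma^x_{j+1}+\frac{1-\gamma}2\sigma^y_j\sigma^y_{j+1}+h\sigma_j^z\Big].\tag{1}$$

The ground state of $H(1,\gamma_0)$ evolves under $H(1,\gamma)$, for any nonzero $\gamma_0$ and $\gamma$. The blocks are $A_1=\{-L,\dots,-1\}$ and $A_2=\{0,\dots,L-1\}$, with union $A$.

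Let $E_D$ be the distillable entanglement under local operations and classical communication (LOCC), and let $E_F$ be the entanglement of formation. Both refer to spins and are measured in nats. The negativity $\mathcal E=\ln\|\rho_A^{T_2}\|_1$ uses the spin partial transpose. Every state obeys [10–13]

$$S_{A_2}-S_A\le E_D\le\min\{E_F,\ I/2,\ \mathcal E\}.\tag{2}$$

Constants $c,C>0$ may change from line to line. They never depend on $L$, on time, or on the interaction strength. All proofs are in the Supplemental Material.

**Theorem 1.** *In the stationary state,*

$$E_D,\ E_F=\tfrac1{12}\ln L+O(\ln\ln L),\tag{3}$$

$$I=\tfrac16\ln L+O(\ln\ln L),\qquad\mathcal E=\tfrac18\ln L+O(\ln\ln L).\tag{4}$$

*One copy of $\rho_A$ can be converted by LOCC into $\frac1{12}\log_2L-O((\ln L)^{2/3})$ Bell pairs. It can also be prepared by LOCC from $\frac1{12}\log_2L+O((\ln L)^{2/3})$ Bell pairs. Both fidelities tend to one as $L\to\infty$.*

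Equation (4) confirms the coefficients of Ref. [4], now for the negativity itself. Equation (3) and the single-copy conversions go beyond them. To leading order, $I=2E_D=2E_F$, as for a pure state, although the entropy is extensive. Every measure between $E_D$ and $E_F$, including the entanglement cost and the squashed entanglement, takes the same value. For ground states, this coefficient agrees with the known behavior of the entanglement of purification [14].

***Fermionic picture.***—Let $a_j^\alpha=(\prod_{n<j}\sigma^z_n)\sigma_j^\alpha$, with $\alpha=x,y$, and let $a(f)=\sum_{j,\alpha}f_j^\alpha a_j^\alpha$ for real $f$. We consider even states, meaning states invariant under $\prod_j\sigma_j^z$. The covariance $\Gamma$ is defined by $(f_1,\Gamma f_2)=\frac i2\langle[a(f_1),a(f_2)]\rangle$.

Write $\Gamma[g]$ for the operator that acts at wavevector $k\in(-\pi,\pi)$ as

$$\begin{pmatrix}0&g_k\\-\bar g_k&0\end{pmatrix}.$$

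Up to a sign, the long-wavelength critical vacuum is $\Gamma_*=\Gamma[-i\,\mathrm{sgn}\,k]$. With $\Pi_q$ the projector onto $|k|\le q$, we measure the heating of the soft modes by the operator norm

$$\delta(q)=\min_\pm\|\Pi_q(\Gamma\mp\Gamma_*)\Pi_q\|.\tag{5}$$

**Theorem 2.** *There are absolute constants $C,\delta_0,\ell_0>0$ with the following property. Take any even state and any $0<q\le1$ such that $\ell=\ln(qL)\ge\ell_0$ and $\delta=\delta(q)\le\delta_0$. Then*

$$E_D\ge\big(\tfrac1{12}-C\delta\ln^2\delta\big)\ell-C\ln\ell.\tag{6}$$

*If $\delta\le\ell^{-2}$, one copy yields $(\ell/12-C\ell^{2/3})/\ln2$ Bell pairs with fidelity at least $1-C\ell^{-1/3}$.*

The state need not be Gaussian, stationary or translation invariant. Nothing is assumed about the modes with $|k|>q$.

The mechanism is the following. In the logarithm of the distance from the cut, the vacuum pairs each mode on the left with a mode on the right [15]. A logarithmic window of length close to $\ell$ contains pairs of total entanglement close to $\ell/12$. We close this window smoothly into a ring, which decouples the pairs from the rest of the chain. Local unitaries then move them onto a few spins next to the cut, and the hot modes are discarded.

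***Hidden criticality without integrability.***—Fix a range $r$ and a real summable sequence $\phi_l$. Following Ref. [9], define

$$b_j^\alpha=\sum_l\phi_la^\alpha_{j+l},\qquad\hat\phi(k)=\sum_l\phi_le^{ikl}.$$

We add to the post-quench Hamiltonian any Hermitian operator

$$V(t)=\sum_{j,\nu}\lambda_{j\nu}(t)B_{j\nu},\qquad|\lambda_{j\nu}(t)|\le\lambda.\tag{7}$$

Here $B_{j\nu}$ runs over products of an even number of distinct operators among $b^{x,y}_j,\dots,b^{x,y}_{j+r-1}$. The couplings may be uniform, disordered or driven.

For $\hat\phi=1$, Eq. (7) is the most general even interaction of range $r$. It includes $\sigma^z_j\sigma^z_{j+1}$ and $\sigma^x_j\sigma^x_{j+2}$. If $\hat\phi(0)=0$, the interaction has a node at the soft mode.

**Theorem 3.** *The following bounds hold at time $t$, with constants depending only on $\gamma_0,\gamma,r,\phi$.*

*(a) For $\lambda t\le c$ and all $L\ge C$,*

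$$E_D\ge\big[\tfrac1{12}-C\lambda t\ln^2(\lambda t)\big]\ln L-C\ln\ln L.\tag{8}$$

*Moreover, $S_A$ differs from its value at $V=0$ by at most $CL\,\lambda t\,|\ln\lambda t|$.*

*(b) For any $\lambda$ and $t$, let $\xi\ge1$ satisfy $\lambda t|\hat\phi(k)|\le\xi|k|$ for all $|k|\le1/\xi$. Then, for $L/\xi\ge C$,*

$$E_D\ge\tfrac1{12}\ln(L/\xi)-C\ln\ln(L/\xi).\tag{9}$$

*To leading order in $\ln(L/\xi)$, this yield is achieved on one copy with fidelity tending to one.*

For $\gamma\ne\gamma_0$, the free entropy is extensive once $t\gg L$ [16]. Part (a) therefore shows that the volume law and the logarithm coexist for $1\ll L\ll t\le c/\lambda$, however integrability is broken within Eq. (7).

Part (b) does not require weak coupling. Some examples are:

| Interaction | $\hat\phi(k)$ | Admissible $\xi$ |
|---|---|---|
| None | $0$ | $1$ |
| Finite range, node of order $m$ | $(1-e^{ik})^m$ | $\max\{1,(\lambda t)^{1/m}\}$ |
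| Decaying faster than any power | $e^{-1/\sin^2(k/2)}$ | $1+\frac12\sqrt{\ln(1+\lambda t)}$ |
| Soft band decoupled | zero for $\lvert k\rvert\le k_0\le1$ | $1/k_0$ |

The first row covers all intermediate times of the free quench. In the second row, at $\lambda t=L^a$ with $0\le a<m$,

$$I/2\ge E_D\ge\tfrac1{12}(1-a/m)\ln L-O(\ln\ln L).\tag{10}$$

For $a>1$, the light cone has long since crossed the blocks, so locality alone cannot protect their entanglement. The four-site interaction $b^x_jb^y_jb^x_{j+1}b^y_{j+1}+\text{h.c.}$ with $m=2$ already shows this behavior. In the third row, every nonzero wavevector interacts. Yet the full coefficient $\frac1{12}$ persists at all times polynomial in $L$.

***Experimental realization.***—Our lower bound on $E_D$ uses only the entries of $\Gamma$ inside $A$, which are expectation values of Pauli strings. One restricts the measured matrix to chosen modes of each block and evaluates the left side of Eq. (2) with the Gaussian entropy formula. By Eq. (S.6), the result is a valid lower bound even for a non-Gaussian laboratory state. Our constants are not optimized, so modes for small systems should be chosen numerically.

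***Conclusion and outlook.***—Hidden criticality is usable entanglement. It can be distilled from one copy, it is reversible to leading order, and it requires cold soft modes rather than integrability.

In the interacting case we have proved only lower bounds on the entanglement, and for finite-range interactions only at finite times. The kinetic theory of Ref. [9] suggests that the true scale is $\xi\sim t^{1/2m}$, which we have not proved. Nor do we prove that a particular choice of Eq. (7) is chaotic, although Ref. [9] finds Wigner–Dyson statistics in a closely related nodal chain.

---

# Supplemental Material

Section S.I collects the fermionic tools. Section S.II constructs the modes and proves Theorem 2. Sections S.III and S.IV prove Theorems 1 and 3.

## S.I. XY MODEL AND GAUSSIAN STATES

### A. Local operations

We use $\hat f(k)=\sum_jf_je^{-ikj}$. For real $f$, we have $\|a(f)\|=\|f\|$. Every covariance is real and antisymmetric, with $\|\Gamma\|\le1$.

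An even function of the Majorana operators in an interval acts only on the spins of that interval. A special orthogonal rotation of the modes in one block is therefore a local spin unitary. In an even state, spins and fermions give the same reduced state on any interval. Hence discarding modes is a local operation: we rotate them to the outer ends of the two blocks and trace out those spins.

### B. Soft modes of the quench

The ground state of Eq. (1) has covariance $\Gamma[g]$, where $g_k$ is the phase factor of $\cos k-h-i\gamma\sin k$. At $h=1$, this is

$$g_k^\gamma=-i\,\mathrm{sgn}(k)\,z_\gamma(k),\qquad z_\gamma(k)=\frac{\gamma\cos\frac k2-i\sin\frac k2}{|\gamma\cos\frac k2-i\sin\frac k2|}.\tag{S.1}$$

The stationary state is Gaussian, with [4]

$$g_k^{\rm st}=g_k^\gamma\cos\Delta_k,\qquad e^{i\Delta_k}=z_{\gamma_0}(k)/z_\gamma(k).\tag{S.2}$$

Each $z_\gamma$ is analytic and changes sign under $k\to k+2\pi$. It satisfies $z_\gamma(-k)=\overline{z_\gamma(k)}$ and $z_\gamma(0)=\mathrm{sgn}\,\gamma$. Thus each of $g^{\gamma_0}$, $g^\gamma$ and $g^{\rm st}$ equals $\pm i\,\mathrm{sgn}\,k+O(|k|)$.

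The free evolution maps $a(f)$ to $a(\mathsf R_tf)$. Here $\mathsf R_t$ is orthogonal and commutes with $\Pi_q$ and $\Gamma[g^\gamma]$. On the range of $\Pi_q$, the initial covariance is within $Cq$ of $\pm\Gamma[g^\gamma]$. The same is then true of $\Gamma^{\rm free}(t)=\mathsf R_t^\top\Gamma[g^{\gamma_0}]\mathsf R_t$. Therefore

$$\delta(q)\le Cq\tag{S.3}$$

at all times of the free quench, and also in the stationary state.

### C. Entangled pairs

Consider a pure two-mode Gaussian state with Schmidt weights $(1+e^{\pm\varepsilon})^{-1}$. The off-diagonal block of its covariance has the doubly degenerate singular value $\beta=\mathrm{sech}(\varepsilon/2)$. Its entanglement entropy and negativity are

$$S_1(\varepsilon)=\ln(1+e^{-\varepsilon})+\frac{\varepsilon}{1+e^\varepsilon},\qquad S_{1/2}(\varepsilon)=\ln(1+\beta).$$

Both add over pairs and decrease with $\varepsilon$. Both are 1-Lipschitz in $\beta$, since $dS_1/d\beta=(\varepsilon/2)/\sinh(\varepsilon/2)$. Monotonicity gives

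$$\sum_{n=0}^{N-1}S_\alpha\big((2n+1)\varepsilon\big)=\frac1{2\varepsilon}\int_0^{2N\varepsilon}S_\alpha+O(1),\qquad\int_0^\infty S_1=\frac{\pi^2}6,\quad\int_0^\infty S_{1/2}=\frac{\pi^2}4.\tag{S.4}$$

*Single-copy conversion.* Let a product of pairs have entropy $S$ and negativity at most $C\ell$. Minus the logarithm of its Schmidt weight has mean $S$ and variance $\sum\varepsilon^2\beta^2/4\le C\sum\beta\le C\ell$.

By Chebyshev's inequality, all but $O(\ell^{-1/3})$ of the total weight comes from weights between $e^{-S-\ell^{2/3}}$ and $e^{-S+\ell^{2/3}}$. Truncate to these and normalize. The resulting state has Schmidt rank at most $e^{S+\ell^{2/3}}$ and largest weight at most $2e^{-S+\ell^{2/3}}$.

Nielsen's majorization theorem [17] converts it into $(S-\ell^{2/3})/\ln2-O(1)$ Bell pairs. The same theorem prepares it from $(S+\ell^{2/3})/\ln2+O(1)$ Bell pairs. For the original state, both protocols have infidelity $O(\ell^{-1/3})$.

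### D. Entropy estimates

Let $\mathsf h$ be the binary entropy. A Gaussian state with $D\times D$ covariance has entropy $\frac12\sum_i\mathsf h(\frac{1+\nu_i}2)$, where $\nu_i$ are the eigenvalues of $i\Gamma$.

The ordered eigenvalues of two Hermitian matrices differ in total by at most the trace norm of their difference. The same holds for singular values [18]. Using $|\mathsf h(p)-\mathsf h(p')|\le\mathsf h(|p-p'|)$ and concavity, two Gaussian entropies obey

$$|S-S'|\le\tfrac D2\,\mathsf h(x)\qquad\text{if }\ \|\Gamma-\Gamma'\|_1/2D\le x\le\tfrac12.\tag{S.5}$$

For an even state $\sigma$, let $\sigma^G$ be the Gaussian state with the same covariance. The operator $\ln\sigma^G$ is quadratic on its support, which contains that of $\sigma$. Hence $S(\sigma^G)-S(\sigma)$ is the relative entropy of $\sigma$ with respect to $\sigma^G$. Relative entropy decreases under restriction to a subset of modes, with state $\sigma_2$, so

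$$0\le S(\sigma_2^G)-S(\sigma_2)\le S(\sigma^G)-S(\sigma).\tag{S.6}$$

This is the fermionic form of Gaussian extremality [19].

## S.II. EXTRACTING THE CRITICAL PAIRS

Choose the sign that attains the minimum in Eq. (5), and absorb it into $\Gamma_*$. Set

$$\eta=\max\{\delta,\ell^{-2}\},\quad\Lambda=\ln(1/\eta),\quad x_0=\ell^3/q,\quad T=\ell-3\ln\ell-R,\quad N=\lceil\Lambda T/2\pi\rceil.$$

The parameter $R\in[1,\sqrt\ell]$ is free for now. We take $\delta_0$ small and $\ell_0$ large, so that $1\le\Lambda\le2\ln\ell$, $T\ge\ell/2$ and $2N<L$.

**Lemma.** *Local operations produce a state $\sigma$ of $2N$ spins on each side such that*

$$\|\Gamma_\sigma-\Gamma_\Phi\|_1\le C\Lambda(\ell\eta+1/R).\tag{S.7}$$

*Here $\Phi$ is a pure product of $2N$ pairs, two for each $\varepsilon_n=(2n+1)2\pi^2/T$ with $0\le n<N$. If the input state is Gaussian, so is $\sigma$.*

We prove the lemma in Secs. A and B.

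### A. Logarithmic modes in the continuum

On the real line, the operator with the symbol of $\Gamma_*$ is $\Gamma_c=\pm\tau^x\otimes\mathcal H$. The Pauli matrix $\tau^x$ exchanges the two components, and

$$(\mathcal Hf)(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)}{x-y}\,dy$$

is the Hilbert transform. Put $u=\ln(|x|/x_0)$ and $F_\pm(u)=|x|^{1/2}f(\pm|x|)$. This change of variables is unitary. It turns $\mathcal H$ into convolution with a kernel $\kappa(v)$, whose Fourier transform is $G(s)$:

$$\kappa(v)=\frac1{2\pi}\begin{pmatrix}\mathrm{csch}\frac v2&\mathrm{sech}\frac v2\\-\mathrm{sech}\frac v2&-\mathrm{csch}\frac v2\end{pmatrix},\qquad G(s)=\begin{pmatrix}-i\tanh\pi s&\mathrm{sech}\,\pi s\\-\mathrm{sech}\,\pi s&i\tanh\pi s\end{pmatrix}.\tag{S.8}$$

Note that $G(s)^2=-1$ and $G(-s)=\overline{G(s)}$.

We use a window of the kind familiar from local trigonometric bases [20]. Let $\chi(u)$ equal $\sin(\pi u/2R)$ on $[0,R]$, one on $[R,T]$, $\cos[\pi(u-T)/2R]$ on $[T,T+R]$, and zero elsewhere. Then

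$$\sum_{j\in\mathbb Z}\chi(u+jT)^2=1,\qquad\|\chi'\|^2=\pi^2/4R.$$

For $-N\le n<N$, define modes supported on the half-lines $\pm x>0$:

$$e_n^\pm(x)=(T|x|)^{-1/2}\chi(u)e^{is_nu},\qquad s_n=(2n+1)\pi/T.\tag{S.9}$$

They are orthonormal, vanish outside $x_0\le|x|\le L$, and satisfy $\bar e_n^\pm=e_{-n-1}^\pm$. Let $\mathcal K$ be the space of real two-component functions in their span. Its dimension is $8N$.

On $\mathcal K$, define $\Gamma_\Phi=\pm\tau^x\otimes\bigoplus_nG(s_n)$, with the sign of $\Gamma_c$. This operator is real and antisymmetric and squares to $-1$, so it describes a pure Gaussian state. Each eigenvalue of $\tau^x$ and each $n\ge0$ give one pair with $\beta=\mathrm{sech}\,\pi s_n$. Thus $\varepsilon_n=2\pi s_n$, as claimed.

We now compare $\Gamma_\Phi$ with the compression $\Gamma_c|_{\mathcal K}$. Folding the $u$ integral onto $[0,T]$, the matrix elements of a translation by $v$ are

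$$e^{-is_nv}\int_0^T\frac{du}T\,w_v(u)e^{i(s_n-s_{n'})u},\qquad w_v(u)=\sum_j\chi(u+jT)\chi(u+jT-v).$$

Replacing $w_v$ by one and integrating against $\kappa(v)$ gives exactly $\bigoplus_nG(s_n)$. The remainder satisfies

$$1-w_v(u)=\tfrac12\sum_j[\chi(u+jT)-\chi(u+jT-v)]^2\ge0,\qquad\int_0^T(1-w_v)\,du\le\frac{\pi^2v^2}{8R}.$$

The error matrix at fixed $v$ is therefore a positive Toeplitz matrix times a diagonal unitary. Its trace norm equals the trace of the Toeplitz matrix, which is at most $(2N/T)\pi^2v^2/8R$. Since $\int v^2\|\kappa(v)\|\,dv<\infty$, we obtain

$$\big\|\Gamma_c|_{\mathcal K}-\Gamma_\Phi\big\|_1\le C\Lambda/R.\tag{S.10}$$

### B. Return to the lattice

Differentiating Eq. (S.9) gives $\|\partial_xe_n^\pm\|^2\le C\Lambda^2/(Tx_0^2)$. By the Cauchy–Schwarz inequality, every unit vector $f\in\mathcal K$ obeys

$$\|\partial_xf\|\le C\Lambda^{3/2}/x_0\le Cq\ell^{-2}.$$

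Let $f_q$ be the part of $f$ with wavevectors $|k|\le q$. Then $\|f-f_q\|\le\|\partial_xf\|/q\le C\ell^{-2}$.

The samples $\tilde f_j=f_q(j)$ form a lattice vector in the range of $\Pi_q$, with the same Fourier transform as $f_q$. Sampling thus preserves the norms of such functions, and it carries $\Gamma_c$ to $\Gamma_*$.

The samples are not confined to the blocks, so we use the cell averages $(Jf)_j=\int_j^{j+1}f\,dx$. The map $J$ is a contraction. It sends the left and right parts of $\mathcal K$ into $A_1$ and $A_2$. On $f_q$, it multiplies the Fourier transform by $(e^{ik}-1)/ik$, which differs from one by at most $|k|/2$. Hence

$$\|Jf-\tilde f\|\le\|f-f_q\|+\tfrac12\|\partial_xf\|\le C\ell^{-2}.$$

In particular, $J$ is nearly an isometry on $\mathcal K$. The exact isometry $W=J(J^\top J)^{-1/2}$ on $\mathcal K$ is within $C\ell^{-2}$ of $J$. It still respects the two sides, because $J^\top J$ is block diagonal.

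Now replace $Wf$ by $\tilde f$ in each argument of $\Gamma$, apply Eq. (5), and replace $f_q$ by $f$. This gives

$$\big\|W^\top\Gamma W-\Gamma_c|_{\mathcal K}\big\|\le\delta+C\ell^{-2}\le C\eta.$$

Each block rotates its $4N$ Majorana modes in $W\mathcal K$ onto the $2N$ sites nearest to the cut and discards the rest. The output has $\Gamma_\sigma=W^\top\Gamma W$. Multiplying the last bound by $8N\le C\Lambda\ell$ and adding Eq. (S.10) proves the lemma. ∎

### C. Proof of Theorem 2

The ladder of $\Phi$ extends to $2N\varepsilon_0\ge2\pi\Lambda$, beyond which the integrals in Eq. (S.4) have tails $O(e^{-\Lambda})=O(\eta)$. Hence

$$S_1(\Phi)=\tfrac T{12}+O(1+\ell\eta),\qquad S_{1/2}(\Phi)=\tfrac T8+O(1+\ell\eta).\tag{S.11}$$

First take $R=\Lambda$, and let $\sigma_2$ be the right half of $\sigma$. Equations (2) and (S.6) give

$$E_D\ge S(\sigma_2)-S(\sigma)\ge S(\sigma_2^G)-S(\sigma^G).$$

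We compare both Gaussian entropies with those of $\Phi$, using Eq. (S.5) with $x=C(\eta+1/N)$. The total error is at most

$$CN\,\mathsf h(x)\le C\ell\eta\ln^2\eta+C\ln\ell.$$

Either $\eta=\delta$, or $\eta=\ell^{-2}$ and the first term is bounded. Together with Eq. (S.11), this proves Eq. (6).

Next, suppose $\delta\le\ell^{-2}$ and take $R=\sqrt\ell$. The state $\Phi$ is a quasiparticle vacuum. The probability of finding any quasiparticle is at most their mean number, so

$$1-\langle\Phi|\sigma|\Phi\rangle\le\tfrac14\mathrm{Tr}\big[\Gamma_\Phi^\top(\Gamma_\Phi-\Gamma_\sigma)\big]\le C\ell^{-1/2}\ln\ell.$$

This holds whether or not $\sigma$ is Gaussian. Now apply the conversion of Sec. S.I C. The square root of the infidelity is a metric that contracts under quantum operations, so the total infidelity is $O(\ell^{-1/3})$. ∎

## S.III. ENTANGLEMENT OF THE STATIONARY STATE

### A. Lower bounds

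Choose $q=c/\ln^2L$, so that Eq. (S.3) gives $\delta\le\ell^{-2}$. Theorem 2 and Eq. (2) then give the lower bounds on $E_D$, $E_F$ and $I$, as well as single-copy distillation.

For the negativity, take $R$ to be a sufficiently large constant times $\ln\ell$. Equation (S.7) then gives $\|\Gamma_\sigma-\Gamma_\Phi\|_1\le1$ at large $L$.

Define $\Omega$ like $\Phi$, with each $G(s_n)$ replaced by $G(0)$. This state is maximally entangled, with local dimension $d=2^{2N}$. The partial transpose of $d|\Omega\rangle\langle\Omega|$ is unitary. Since $\sigma$ is Gaussian, the overlap formula for Gaussian states [8] gives

$$e^{\mathcal E}\ge\|\sigma^{T_2}\|_1\ge d\langle\Omega|\sigma|\Omega\rangle=d\,\big|\det\tfrac12(\Gamma_\Omega+\Gamma_\sigma)\big|^{1/2}.$$

From Eq. (S.8), $[G(0)+G(s)]^2=-2(1+\mathrm{sech}\,\pi s)$. For $\sigma=\Phi$, the right side thus equals $\prod(1+\beta)=e^{S_{1/2}(\Phi)}$, and every singular value in the determinant is at least $1/\sqrt2$.

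Passing from $\Phi$ to $\sigma$ moves these singular values by at most $1/2$ in total. The logarithm of the determinant changes by $O(1)$. Equation (S.11) yields $\mathcal E\ge\frac18\ln L-O(\ln\ln L)$.

### B. An economical purification

We construct a pure state $\Psi$ of two half-chains whose reduction to $A$ is exactly $\rho_A$. We start from the critical Ising ground state $\Gamma[g^1]$ and add at each site a pure ancilla mode with Majorana operators $d_j,d_j'$. We write $\simeq$ for equality up to an operator of trace norm at most $C$.

*Heating.* Set $X_k=(z_\gamma/z_1)\cos\Delta_k$ and $Y_k=i\sin\Delta_k$. These functions are analytic and periodic, have real Fourier coefficients, and satisfy $|X|^2+|Y|^2=1$. Let $O$ act on the components $(a^x,d)$ by the symbol

$$\begin{pmatrix}\bar X&-\bar Y\\Y&X\end{pmatrix},$$

and trivially on $a^y$ and $d'$. This map is orthogonal. The ancilla covariance $\Gamma_{\rm anc}$ only links $d$ to $d'$. Therefore the physical block of $O^\top(\Gamma[g^1]\oplus\Gamma_{\rm anc})O$ is $\Gamma[Xg^1]=\Gamma[g^{\rm st}]$.

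Let $P_\pm$ project onto the two half-chains. The Fourier coefficients of $O$ decay exponentially, so $[P_\pm,O]\simeq0$.

*Opening a gap outside $A$.* Put $\mu=1/(L\ln L)$. The Ising ground state at $h=1+\mu$ has symbol $\tilde g_k=g_k^1e^{i\varphi_k}$, where

$$\varphi_k=\arg\Big(1+\frac\mu2-\frac{i\mu}2\cot\frac k2\Big),\qquad|\varphi_k|\le\min\{\pi/2,\ \mu/|k|\}.$$

Let $\Theta$ be the real antisymmetric operator with symbol $i\varphi_k$, acting on the $a^y$ component. Conjugation by $e^\Theta$ takes $\Gamma[g^1]$ to $\Gamma[\tilde g]$.

Let $P_A$ project onto $A$, set $Q=1-P_A$, and define $U=e^{Q\Theta Q}$. Then $U$ fixes every mode in $A$, and

$$\|U-e^\Theta\|_1\le\|\Theta-Q\Theta Q\|_1\le2\|\Theta P_A\|_1.$$

To bound the last norm, divide the wavevectors into intervals of length at most $1/L$. On an interval containing $k_0$, expand

$$e^{-ikj}=e^{-ik_0j}\sum_n\frac{[-i(k-k_0)j]^n}{n!}.$$

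For $|j|\le L$, the $n$th term contributes a rank-one operator of norm at most $1/n!$ to the Fourier transform. Each interval thus contributes at most $e\sup|\varphi|$ to the trace norm. Summing over intervals gives

$$\|\Theta P_A\|_1\le C(1+\mu L\ln L)\le C.$$

*The purification.* Define the pure Gaussian state

$$\Gamma_\Psi=O^\top U^\top(\Gamma[g^1]\oplus\Gamma_{\rm anc})UO.$$

For a physical mode $f$ in $A$, the $a^y$ component of $Of$ is supported in $A$, so $UOf=Of$. The reduction of $\Psi$ to $A$ is therefore exactly $\rho_A$. The two trace-norm estimates give

$$P_-\Gamma_\Psi P_+\simeq O^\top\big(P_-\Gamma[\tilde g]P_+\oplus0\big)O.\tag{S.12}$$

A pure Gaussian state decomposes into local states and entangled pairs, according to the singular values of its off-diagonal block [21]. This applies here because the block is trace class. If the singular value one has odd multiplicity, we append one maximally correlated Majorana mode on each side, which changes the sums below by $O(1)$.

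By Eq. (S.12), the singular values for $\Psi$ differ from those of the gapped Ising chain by $O(1)$ in total. The Lipschitz property of Sec. S.I C shows that $S_1$ and $S_{1/2}$ also differ by $O(1)$.

For $h>1$, the half-chain spectrum of the Ising chain is known exactly [22]:

$$\varepsilon_n=(2n+1)\varepsilon\quad(n\ge0),\qquad\varepsilon=\pi\,\mathrm K\big(\sqrt{1-h^{-2}}\big)/\mathrm K(1/h).$$

Here $\mathrm K$ is the complete elliptic integral as a function of the modulus. As $\mu\to0$, we have $1/\varepsilon=\pi^{-2}\ln(1/\mu)+O(1)$. Equation (S.4) gives

$$S_1(\Psi)=\tfrac1{12}\ln(L\ln L)+O(1),\qquad S_{1/2}(\Psi)=\tfrac18\ln(L\ln L)+O(1).$$

The state $\rho_A$ arises from $\Psi$ by discarding modes locally. Hence $E_F\le S_1(\Psi)$, $I\le2S_1(\Psi)$ and $\mathcal E\le S_{1/2}(\Psi)$. Preparing $\Psi$ as in Sec. S.I C gives the single-copy cost. With Eq. (2) and the lower bounds, this proves Theorem 1. ∎

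## S.IV. INTERACTING DYNAMICS

We first restrict the sum in Eq. (7) to finitely many sites. All estimates are uniform in this restriction, so they hold in the thermodynamic limit.

### A. Lifetime of the soft modes

Let $\phi_*(q)=\sup_{|k|\le q}|\hat\phi(k)|$. We claim that every real $f$ in the range of $\Pi_q$ satisfies

$$\|[V(t),a(f)]\|\le C\lambda\phi_*(q)\|f\|.\tag{S.13}$$

We have $\{b_j^\alpha,a(f)\}=2F_j^\alpha$, where $F_j^\alpha=\sum_l\phi_lf^\alpha_{j+l}$ and $\|F\|\le\phi_*(q)\|f\|$. Commuting $a(f)$ with an even monomial replaces one factor at a time by $\pm2F$.

Thus $[V,a(f)]$ is a sum of a bounded number of operators $Z=\sum_jc_jM_j$. In each of them, the $M_j$ are translates of one odd monomial, and $\|c\|_2\le2\lambda\|F\|$.

Two odd monomials anticommute up to terms that contain a contraction

$$\{b_j^\alpha,b_{j'}^\alpha\}=2\sum_l\phi_l\phi_{l+j-j'}.$$

Since $\phi$ is summable, $\sum_j\|\{M_j^\dagger,M_0\}\|\le C$. Using $Z^\dagger Z\le\{Z^\dagger,Z\}$, we obtain

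$$\|Z\|^2\le\sum_{j,j'}|c_j||c_{j'}|\,\|\{M_j^\dagger,M_{j'}\}\|\le C\|c\|_2^2.$$

This proves Eq. (S.13). Unlike the infinite-temperature estimate of Ref. [9], it is an operator-norm bound, so it applies to the quenched state.

Let $\mathcal U(t)$ be the interacting evolution. The derivative in $s$ of $\mathcal U(s)^\dagger a(\mathsf R_{t-s}f)\mathcal U(s)$ contains only the commutator with $V(s)$. Since $\mathsf R_t$ preserves the range of $\Pi_q$, integration gives

$$\|\mathcal U(t)^\dagger a(f)\mathcal U(t)-a(\mathsf R_tf)\|\le C\lambda t\,\phi_*(q)\|f\|.$$

Applying this to both factors of the two-point function yields

$$\|\Pi_q[\Gamma(t)-\Gamma^{\rm free}(t)]\Pi_q\|\le C\lambda t\,\phi_*(q).\tag{S.14}$$

With Eq. (S.3), there is a constant $C_1\ge1$ such that

$$\delta(q)\le C_1[q+\lambda t\,\phi_*(q)].\tag{S.15}$$

### B. Proof of Theorem 3

For part (b), Eq. (S.15) gives $\delta(q)\le2C_1\xi q$ whenever $q\le1/\xi$. Put $y=\ln(L/\xi)$ and $q=1/(2C_1\xi y^2)$. Then $\ell=y-2\ln y-O(1)$ and $\delta\le y^{-2}\le\ell^{-2}$. Theorem 2 gives Eq. (9) and its single-copy version.

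The second row of the table follows from $|1-e^{ik}|\le|k|$. For the third row, $\hat\phi(k)\le e^{-4/k^2}$, and $e^{-4/k^2}/k$ increases on $(0,1]$. It therefore suffices that $\lambda te^{-4\xi^2}\le1$.

For part (a), take $q=1/\ln^2L$, so that $\delta\le C(\lambda t+1/\ln^2L)$. Equation (8) follows from Eq. (6), because $x\ln^2x$ increases at small $x$.

It remains to bound the entropy. Equation (S.14) with $q=\pi$ gives $\|\Gamma(t)-\Gamma^{\rm free}(t)\|\le C\lambda t$.

Let $\mathcal M$ be spanned by the modes of $A$ and their images under $\Gamma^{\rm free}(t)$. Since $(\Gamma^{\rm free})^2=-1$, this space is invariant, and the free state is pure on it. Its dimension is at most $8L$.

Write $S^G$ for the Gaussian entropy computed from $\Gamma(t)$. Equations (S.6) and (S.5) give

$$0\le S_A^G-S_A\le S^G_{\mathcal M}\le CL\,\mathsf h(C\lambda t),\qquad|S_A^G-S_A^{\rm free}|\le CL\,\mathsf h(C\lambda t).$$

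Combining the two estimates completes the proof. ∎
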